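\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\cl}{\mathcal C}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\zd}{\mathbb Z^d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tbm}{\tau^{\rm bm}}

\begin{document}
\title{Random walks on percolation clusters in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on the infinite cluster of supercritical percolation, killed outside a starlike cone. For almost every configuration we construct a harmonic function $V$ and show that the survival probability is asymptotic to $\varkappa V(x)t^{-p/2}$, with a power-saving error. Conditioned functional and local limit theorems follow. Under a lattice condition on the cone, which cannot be omitted, every nonnegative harmonic function is a multiple of $V$.
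\end{abstract}
\maketitle

\section{Introduction and the main results.}
Let $d\ge2$ and let $\omega=\{\omega_{xy}\}$ be independent, identically distributed conductances on the nearest-neighbour edges of $\zd$, with values in $\{0\}\cup[\omega_*,1]$ for some $\omega_*>0$. Their law is denoted by $\mathbb P$. An edge is open if its conductance is positive. We assume that the probability $\mathfrak p$ of this event exceeds the critical probability of bond percolation. Then there is a unique infinite open cluster $\cl$, and we put $\theta=\mathbb P(0\in\cl)$. The model includes Bernoulli percolation and, for $\mathfrak p=1$, uniformly elliptic conductances.

For fixed $\omega$, let $\{X(t),t\ge0\}$ be the walk on $\cl$ which jumps from $x$ to $y$ at rate $\omega_{xy}/\sigma^2$, and let $\pr_x$ be its law when started at $x$. The deterministic constant $\sigma$ is chosen so that the scaling limit is a standard Brownian motion $B(t)$.

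Let $K=\{rz:r>0,z\in\Sigma\}$, where $\Sigma$ is a nonempty, proper, open and connected subset of the unit sphere. Throughout the paper $K$ is \emph{starlike}: for some $x_0$ we have $x_0+K\subset K$ and $\dist(x_0+K,\partial K)>0$. This covers all convex cones, and no further smoothness is assumed. Put
$$
\tau=\inf\{t\ge0:X(t)\notin K\}.
$$
A function $h$ on $\cl$ is called \emph{harmonic} if it vanishes outside $K$ and
$$
\sum_y\omega_{xy}(h(y)-h(x))=0,\quad x\in\cl\cap K.
$$
Our purpose is to find the tail of $\tau$ and all nonnegative harmonic functions.

The answers involve the Dirichlet eigenvalues $0<\lambda_1<\lambda_2\le\ldots$ of the spherical Laplacian on $\Sigma$ and the orthonormal eigenfunctions $m_j$, with $m_1>0$. Set
$$
a_j=\sqrt{\lambda_j+(d/2-1)^2},\qquad p=a_1+1-d/2,\qquad c_K=\frac{2^{1-p-d/2}}{\Gamma(p+d/2)},
$$
and
$$
u(x)=|x|^pm_1(x/|x|),\qquad \psi(x)=c_Ku(x)e^{-|x|^2/2},\qquad \varkappa=\int_K\psi(x)dx.
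$$
Both $u$ and $\psi$ are taken to be zero outside $K$.

For walks with independent, identically distributed increments, Denisov and Wachtel \cite{DW15,DW19} constructed a harmonic function $V$ and proved that the survival probability is asymptotic to $\varkappa V(x)n^{-p/2}$. The conditioned invariance principle is in \cite{DuW}, and uniqueness of $V$ is studied in \cite{DRTW}. Denisov and Zhang \cite{DZ} treat Markov chains whose one-step means and covariances match those of Brownian motion. Mustapha and Sifi \cite{MS} prove existence and uniqueness of the positive harmonic function for centred, uniformly elliptic chains. The walk on $\cl$ is neither centred nor elliptic. Its local drift is of order one at arbitrarily distant points.

In the whole space this walk is well understood. One has Gaussian bounds \cite{Ba}, the quenched invariance principle \cite{SS,BB,MP}, local limit theorems \cite{BH,DG} and Liouville theorems \cite{BDKY,AD}. For the killed walk, the closest result known to us is due to Gallesco, Gantert, Popov and Vachkovskaia \cite{GGPV}. They prove a conditioned invariance principle in a coordinate half-space for uniformly elliptic, ergodic conductances. For uniformly elliptic differential operators with random coefficients, Liouville theorems in half-spaces and planar sectors are given in \cite{FR,JRS}. To our knowledge, the exact tail of $\tau$ and the conditioned limit theorems on a percolation cluster have remained open even for a half-space. We obtain them for all starlike cones and all supercritical $\mathfrak p$.

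\begin{theorem}\label{thm:main}
There is $\delta>0$ such that the following holds for almost every $\omega$. The limit
$$
V(x):=\lim_{t\to\infty}\e_x[u(X(t));\tau>t],\quad x\in\cl,
$$
exists and is harmonic, and $V(x)=u(x)+O(|x|^{p-\delta})$ as $|x|\to\infty$. For every $x\in\cl$,
$$
\pr_x(\tau>t)=\varkappa V(x)t^{-p/2}+O(t^{-p/2-\delta}),\quad t\to\infty.
$$
\end{theorem}

Put $\cl_K=\{x\in\cl:V(x)>0\}$ and $q^K_t(x,y)=\pr_x(X(t)=y,\tau>t)$. The remaining statements of this section also hold for almost every $\omega$.

\begin{corollary}\label{cor:fclt}
Let $x\in\cl_K$. Under $\pr_x(\,\cdot\,|\tau>t)$, the process $\{X(vt)/\sqrt t,\,v\in[0,1]\}$ converges weakly in $D[0,1]$ to the Brownian meander in $K$, whose endpoint has density $\psi/\varkappa$.
\end{corollary}

\begin{corollary}\label{cor:llt}
For every $x\in\cl$,
\begin{equation}\label{llt}
\sup_{y\in\cl}\left|t^{(p+d)/2}q_t^K(x,y)-\theta^{-1}V(x)\psi(y/\sqrt t)\right|\to0.
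\end{equation}
For fixed $x,y\in\cl$ we have $t^{p+d/2}q^K_t(x,y)\to\theta^{-1}c_KV(x)V(y)$.
\end{corollary}

The next statement concerns the jump chain of $X$. For Bernoulli percolation this is the simple random walk on $\cl$.

\begin{corollary}\label{cor:discrete}
Let $\tau'$ be the exit time of the jump chain from $K$, and put $\nu=\sigma^{-2}\mathbb E[\sum_y\omega_{0y}\,|\,0\in\cl]$. Then $\pr_x(\tau'>n)\sim\varkappa V(x)(n/\nu)^{-p/2}$ for $x\in\cl_K$.
\end{corollary}

Uniqueness depends on the position of $K$ relative to the lattice. Call $K$ \emph{accessible} if for each $r$ there is $m$ with the following property: every $z\in K\cap\zd$ with $|z|\ge m$ is joined to a point at distance at least $r$ from $\partial K$ by a nearest-neighbour path in $K\cap\zd$ of at most $m$ steps. Half-spaces, the orthant, the Weyl chamber $\{x_1<\dots<x_d\}$ and all starlike planar cones are accessible.

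\begin{theorem}\label{thm:unique}
{\rm (a)} Let $h\ge0$ be harmonic, and suppose that $h(x)\le\exp(|x|^a)$ for some $a<1$ and all large $|x|$. Then $h$ is a multiple of $V$. The set $\cl_K$ is an infinite connected component of $\cl\cap K$.

{\rm (b)} If $K$ is accessible, then every nonnegative harmonic function is a multiple of $V$, and $\cl_K$ is the only infinite component of $\cl\cap K$.
\end{theorem}

Some condition on $K$ is needed in (b). Take $d=3$, $\omega\equiv1$ and $K=\{0.9x_1<x_2<1.1x_1\}$. The line $\{(1,1)\}\times\mathbb Z$ is a component of $K\cap\mathbb Z^3$. The function equal to $(3+2\sqrt2)^{x_3}$ on this line and to zero elsewhere is harmonic.

The proof of Theorem~\ref{thm:main} rests on two ideas of Denisov and Wachtel \cite{DW19}. One is to shift the path into the cone by $t^{1/2-\gamma}x_0$. The other is to iterate along times satisfying $t_{k-1}=t_k^{1-\varepsilon}$. In \cite{DW19} the shift makes a Taylor expansion of $u$ accurate over a single step. On $\cl$ no such expansion is available, and we use the shift to absorb the error of homogenization instead. That error is controlled by a theorem of Dario and Gu \cite{DG} for the free walk. We iterate for $u$ and a polynomial weight together, so no prior bound on $\tau$ is needed. A polynomial rate of homogenization is used throughout, and general ergodic environments are not treated.

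The corollaries are derived along the lines of \cite{DW15,DuW}. Theorem~\ref{thm:unique} requires in addition a percolation argument, which rules out long open corridors running along $\partial K$.

\section{Preliminary estimates}
In this section and the next, the constants $c,C>0$ do not depend on $\omega$. We write $U(x,r)$ for the closed ball with centre $x$ and radius $r$.

After multiplying $x_0$ by a large number, we have $|x_0|\ge2$ and $\dist(x_0+K,\partial K)>1$. The circular cone $G=\bigcup_{r\ge0}U(rx_0,r)$ then satisfies
\begin{equation}\label{cone}
K+G\subset K,\qquad K^c-G\subset K^c.
\end{equation}
Consequently $K$ contains the interior of $G$ and satisfies an exterior cone condition, and $\partial K$ has Lebesgue measure zero.

Let $\tbm_z$ be the exit time of $z+B(t)$ from $K$, and put
$$
Q_vf(z)=\e[f(z+B(v));\tbm_z>v],\qquad \psi(f)=\int f(y)\psi(y)dy.
$$
Set $\beta=\min(2,a_2-a_1)$ and $W(z)=1+|z|^{p+\beta}$.

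\begin{lemma}\label{lem:bm}
There is $\alpha\in(0,\min(p,1/2)]$ such that, for $v\in[1/2,1]$ and measurable $f$ with $|f|\le W$,
\begin{align}
|Q_vf(z)-\psi(f)u(z)|&\le C\big(|z|^{p+\beta}+(1-v)|z|^p\big),&&|z|\le1,\label{bm1}\\
|Q_vf(z)-Q_vf(z')|&\le CW(z)|z-z'|^\alpha,&&|z-z'|\le1.\label{bm2}
\end{align}
Moreover, $Q_vu=u$ and $\psi(u)=1$.
\end{lemma}
\begin{proof}
By \cite[Lemma 1]{BS}, the kernel of $Q_1$ is
$$
b(z,y)=r^{1-d/2}e^{-(|z|^2+|y|^2)/2}\sum_{j\ge1}I_{a_j}(r)m_j(z/|z|)m_j(y/|y|),\quad r=|z||y|,
$$
where the Bessel functions satisfy $1\le \Gamma(a+1)(r/2)^{-a}I_a(r)\le\cosh r$. Comparison with the whole sphere gives $\|m_j\|_\infty\le C\lambda_j^{(d-1)/4}$ and $\lambda_j\ge cj^{2/(d-1)}$. Hence $\sum_j2^{-a_j}\|m_j\|^2_\infty$ is finite. Also $r^{a_j}/\Gamma(a_j+1)\le Cr^{a_2}e^r$ for $j\ge2$, so the terms of the series with $j\ge2$ add up to $O(r^{a_2}e^{2r})$. It follows that
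$$
b(z,y)=u(z)\psi(y)+O\big(|z|^{p+\beta}e^{-|y|^2/4}\big),\quad |z|\le2.
$$
By scaling, for $|z|\le1$,
$$
Q_vf(z)=c_Ku(z)v^{-p-d/2}\int f(y)u(y)e^{-|y|^2/2v}dy+O(|z|^{p+\beta}),
$$
which yields \eqref{bm1}. Scaling also shows that $t^{p/2}Q_t1(z)$ tends to $\varkappa u(z)$ and is at most $C|z|^p$. Thus $Q_vu=u$, by dominated convergence. Integration in polar coordinates gives $\psi(u)=1$.

Put $\rho(z)=\dist(z,K^c)$. By \eqref{cone}, a path staying in $K$ avoids a translate of $-G$ whose apex is at distance $\rho(z)$ from $z$. Apply the survival bound above to the cone $\rd\setminus(-G)$, and denote its exponent by $p'$. This gives $\pr(\tbm_z>1/2)\le C\rho(z)^{p'}$. By the Cauchy--Schwarz inequality, $|Q_vf(z)|\le CW(z)\rho(z)^{p'/2}$.

Let $l=|z-z'|$. If $\rho(z)\le2\sqrt l$, both terms in \eqref{bm2} are $O(W(z)l^{p'/4})$. Otherwise the segment $[z,z']$ is at distance at least $\sqrt l$ from $K^c$. The interior gradient estimate for the heat equation gives $|\nabla Q_vf|\le CW(z)/\sqrt l$ on it. So \eqref{bm2} holds with $\alpha=\min(p,1/2,p'/4)$.
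\end{proof}

We turn to the walk. Let $q_t(x,y)=\pr_x(X(t)=y)$, and let $\varphi_t$ be the density of $B(t)$. The kernels $q_t$ and $q_t^K$ are symmetric. The number $J(t)$ of jumps up to time $t$ is dominated by a Poisson variable with mean $2dt/\sigma^2$. Therefore
\begin{equation}\label{poisson}
\pr_x(J(t)>r)\le e^{-r},\quad r\ge Ct.
\end{equation}

We use the following case of \cite[Theorem 1]{DG}. There are random variables $T(x)\ge1$ with $\mathbb P(T(x)>t)\le C\exp(-ct^c)$ such that, for $x,y\in\cl$ and $t\ge\max(T(x),C|x-y|)$,
$$
|q_t(x,y)-\theta^{-1}\varphi_t(y-x)|\le Ct^{-d/2-1/4}e^{-c|x-y|^2/t}.
$$
In the range $t<C|x-y|$, the bound of Davies \cite{Da} gives $q_t(x,y)\le e^{-c|x-y|}$. Hence
\begin{equation}\label{dg}
|q_t(x,y)-\theta^{-1}\varphi_t(y-x)|\le Ct^{-d/2-1/4}e^{-c|x-y|/\sqrt t},\quad x,y\in\cl,\ t\ge T(x).
\end{equation}
In particular,
\begin{equation}\label{upper}
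q_t(x,y)\le Ct^{-d/2}e^{-c|x-y|/\sqrt t},\quad t\ge T(x).
\end{equation}

\begin{lemma}\label{lem:scale}
For every $A\ge2$ there is a random variable $N_A$, with finite moments of all orders, such that for $t\ge N_A$ and $y\in\zd$ with $|y|\le5t^A$:
\begin{itemize}
\item[(i)] $T(y)\le\sqrt t$;
\item[(ii)] $\big|\#\big(\cl\cap(y+[0,r)^d)\big)-\theta r^d\big|\le r^{d-1/4}$ for all integers $r\in[t^{1/8},t]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k=\lceil\log^2r\rceil$, and let $\xi_z$ be the indicator that an open path joins $z$ to the boundary of $z+[-k,k]^d$. The radius of a finite supercritical cluster has an exponential tail \cite[Theorems 8.18 and 8.21]{Gr}. Thus $\xi_z$ differs from $\mathbf 1\{z\in\cl\}$ with probability at most $Ce^{-ck}$. Within each residue class modulo $2k+1$ the $\xi_z$ are independent. Hoeffding's inequality, applied to each class, shows that a given cube violates (ii) with probability decaying faster than every power of $r$.

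By a union bound, the probability that (i) or (ii) fails for some $t\in[n,n+1]$ decays faster than every power of $n$. The claim follows.
\end{proof}

Write $N=N_2$. We shall freely increase $N_A$ by deterministic constants.

\begin{lemma}\label{lem:max}
Let $t\ge N_A$, $s\in[\sqrt t,t]$ and $y\in\cl$ with $|y|\le2t^A$. Then
\begin{equation}\label{max}
\pr_y\Big(\sup_{v\le s}|X(v)-y|>r\Big)\le Ce^{-cr/\sqrt s},\quad r>0.
\end{equation}
For $a>0$, $t\ge N$ and all $y\in\cl$,
\begin{equation}\label{mom}
\e_y\sup_{v\le t}|X(v)|^a\le C_a(|y|+\sqrt t)^a.
\end{equation}
\end{lemma}
\begin{proof}
For $r>t^A$ use \eqref{poisson}. Let $r\le t^A$, and suppose that the walk leaves $U(y,r)$ by time $s$. Then $X(2s)$ is at distance at least $r/2$ from either $y$ or the exit point. By the strong Markov property, the probability in \eqref{max} is at most
$$
2\sup\big\{\pr_z(|X(v)-z|\ge r/2):\ z\in\cl,\ |z|\le4t^A,\ s\le v\le2s\big\}.
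$$
Now sum \eqref{upper}. The bound \eqref{mom} follows from \eqref{max} if $|y|\le t^2$, and from \eqref{poisson} otherwise.
\end{proof}

From now on $\gamma=1/100$.

\begin{lemma}\label{lem:coupling}
Let $t\ge N_A$ and $x\in\cl$ with $|x|\le t^A$. The walk started at $x$ can be coupled with $B$ so that, with probability at least $1-t^{-\gamma}$,
\begin{equation}\label{close}
\sup_{v\le t}|X(v)-x-B(v)|\le t^{1/2-\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
Put $m=\lceil t^{1/40}\rceil$, $s=t/m$ and $r=\lfloor s^{1/4}\rfloor$. Tile $\rd$ by lattice cubes $\Lambda$ of side $r$. For $y\in\cl$ with $|y|\le2t^A$,
$$
\sum_\Lambda\big|\pr_y(X(s)\in\Lambda)-\pr(y+B(s)\in\Lambda)\big|\le C\big(s^{-1/4}+rs^{-1/2}+r^{-1/4}\big)\le Cs^{-1/16}.
$$
The three terms come from \eqref{dg}, from the oscillation of $\varphi_s$ on a cube, and from Lemma~\ref{lem:scale}(ii). The cubes at distance more than $t$ from $y$ contribute only $O(e^{-c\sqrt t})$. Thus $X(s)$ and $y+B(s)$ can be coupled to lie in the same cube, except with probability $Cs^{-1/16}$.

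Use this coupling successively for the $m$ increments of the two processes. By \eqref{max}, the walk leaves $U(0,2t^A)$ with negligible probability, and in that case we continue independently. We obtain
$$
\max_{j\le m}|X(js)-x-B(js)|\le\sqrt d\,mr=o(t^{1/2-\gamma})
$$
outside an event of probability $Cms^{-1/16}=o(t^{-\gamma})$.

Complete both paths by sampling their bridges between the times $js$. By \eqref{max} and its Brownian counterpart, the probability that either path moves by more than $t^{1/2-\gamma}/3$ during one of these intervals is at most $Cm\exp(-ct^{1/400})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Define the shift
$$
g_t=t^{1/2-\gamma}x_0.
$$
The ball $U(g_t,t^{1/2-\gamma})$ lies in $G$. Therefore, on the event \eqref{close}, the first inclusion in \eqref{cone} gives
\begin{equation}\label{sandwich}
\tbm_{x-g_t}>v\ \Longrightarrow\ \tau>v\ \Longrightarrow\ \tbm_{x+g_t}>v,\qquad v\le t.
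\end{equation}
This holds however close $x$ is to $\partial K$.

Let $\mathcal H$ be the class of functions $f$ on $\rd$ such that $0\le f\le W$ and $|f(z)-f(z')|\le W(z)|z-z'|^\alpha$ whenever $|z-z'|\le1$. It contains positive multiples of $1$, of $W$ and, by Lemma~\ref{lem:bm}, of $u$.

\begin{lemma}\label{lem:step}
Let $f\in\mathcal H$, $t\ge N$, $0\le s\le t/2$ and $y\in\cl$. Put $z=y/\sqrt t$ and $E=\e_y[f(X(t-s)/\sqrt t);\tau>t-s]$. If $|z|\le1$, then
\begin{equation}\label{step1}
|E-Q_{1-s/t}f(z)|\le Ct^{-\alpha\gamma}.
\end{equation}
For all $y\in\cl$,
\begin{equation}\label{step2}
|E-\psi(f)u(z)|\le C\Big(t^{-\alpha\gamma}+|z|^{p+\beta}+\frac st|z|^p\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $|z|\le1$ and use Lemma~\ref{lem:coupling} with starting point $y$. On the event \eqref{close}, replacing $X(t-s)$ by $y\pm g_t+B(t-s)$ in the argument of $f$ changes the expectation by $O(t^{-\alpha\gamma})$. The complement of this event contributes $O(t^{-\gamma/2})$ for either process, by \eqref{mom} and the Cauchy--Schwarz inequality. Since $f\ge0$, \eqref{sandwich} yields
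$$
Q_{1-s/t}f(z-t^{-\gamma}x_0)-Ct^{-\alpha\gamma}\le E\le Q_{1-s/t}f(z+t^{-\gamma}x_0)+Ct^{-\alpha\gamma}.
$$
Now \eqref{bm2} gives \eqref{step1}, and \eqref{bm1} then gives \eqref{step2}. If $|z|>1$, both $E$ and $u(z)$ are $O(|z|^{p+\beta})$, the former by \eqref{mom}.
\end{proof}

Fix $x\in\cl$ and write
$$
\mu_t(f)=t^{p/2}\e_x[f(X(t)/\sqrt t);\tau>t],\qquad t_0=|x|^2+N.
$$
By homogeneity, $\mu_t(u)=\e_x[u(X(t));\tau>t]$.

\begin{proposition}\label{prop:iter}
The limit $V(x)=\lim_{t\to\infty}\mu_t(u)$ exists. There is $\delta>0$ such that
\begin{equation}\label{Vu}
|V(x)-u(x)|\le Ct_0^{p/2-\delta}
\end{equation}
and
\begin{equation}\label{conv}
|\mu_t(f)-V(x)\psi(f)|\le Ct_0^{p/2}t^{-\delta},\quad f\in\mathcal H,\ t\ge t_0^2.
\end{equation}
\end{proposition}
\begin{proof}
Apply the Markov property at time $s\le t/2$ and then \eqref{step2}. As $\beta\le2$, we get
$$
|\mu_t(f)-\psi(f)\mu_s(u)|\le C\Big(t^{-\alpha\gamma}(t/s)^{p/2}+(s/t)^{\beta/2}\Big)\mu_s(W),\quad t\ge N.
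$$
Choose $\varepsilon=\min(1/4,\alpha\gamma/(2p))$ and $\delta=\min(\alpha\gamma,\varepsilon\beta)/4$. We may assume that $N^\varepsilon\ge2$. Then
\begin{equation}\label{rec}
|\mu_t(f)-\psi(f)\mu_s(u)|\le Ct^{-2\delta}\mu_s(W),\quad t\ge N,\ t^{1-2\varepsilon}\le s\le t^{1-\varepsilon}.
\end{equation}

Define $t_k$ by $t_{k-1}=t_k^{1-\varepsilon}$, so that $t_k\ge2t_{k-1}$. Put $u_k=\mu_{t_k}(u)$ and $w_k=\mu_{t_k}(W)$. Taking multiples of $u$ and $W$ in \eqref{rec}, and recalling that $\psi(u)=1$, we have
$$
|u_k-u_{k-1}|\le Ct_k^{-2\delta}w_{k-1},\qquad w_k\le Cu_{k-1}+Ct_k^{-2\delta}w_{k-1}.
$$
By \eqref{mom}, $u_0+w_0\le Ct_0^{p/2}$. Consequently,
$$
w_k\le Ct_0^{p/2}+C\sum_{j=1}^kt_j^{-2\delta}w_{j-1}.
$$
Since $\sum_jt_j^{-2\delta}\le C$, the discrete Gronwall inequality gives $w_k\le Ct_0^{p/2}$ for all $k$. Hence $u_k$ has a finite limit $V(x)$, and
\begin{equation}\label{tail}
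|V(x)-u_k|\le Ct_0^{p/2}t_{k+1}^{-2\delta}.
\end{equation}
From \eqref{step1} with $s=0$ and $Q_1u=u$ we get $|u_0-u(x)|\le Ct_0^{p/2-\alpha\gamma}$. This proves \eqref{Vu}.

If $t\ge t_0^2$, there is $k\ge0$ with $t_{k+1}\le t<t_{k+2}$. Then $s=t_k$ is allowed in \eqref{rec}, and $t_{k+1}\ge\sqrt t$. So \eqref{rec} and \eqref{tail} give \eqref{conv}. In particular, $\mu_t(u)\to V(x)$.
\end{proof}

The asymptotic formulas of Theorem~\ref{thm:main} are \eqref{Vu} and the case $f=1$ of \eqref{conv}. Combining \eqref{conv} for $t\ge t_0^2$ with \eqref{mom} for $t<t_0^2$, we also obtain
\begin{equation}\label{dom}
\sup_{t>0}\big(\mu_t(1)+\mu_t(u)\big)\le C(|x|^2+N)^p.
\end{equation}
The Markov property and dominated convergence now give $V(x)=\e_x[V(X(v));\tau>v]$. Differentiating at $v=0$, we see that $V$ is harmonic. The theorem is proved.

By Lemma~\ref{lem:scale}(ii), $\cl$ meets $U(rx_0,r/2)$ for all large $r$, and $u\ge cr^p$ on this ball. Thus \eqref{Vu} shows that $\cl_K$ is infinite.

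\begin{remark}
Since $N$ has all moments, \eqref{dom} also yields the averaged statement
$$
t^{p/2}\,\mathbb E[\pr_x(\tau>t);x\in\cl]\to\varkappa\,\mathbb E[V(x);x\in\cl]<\infty.
$$
\end{remark}

\section{Proofs of Corollaries~\ref{cor:fclt}, \ref{cor:llt} and \ref{cor:discrete}}
In estimates for the walk, constants may from now on depend on $\omega$ and on the fixed starting point.

\begin{proof}[Proof of Corollary~\ref{cor:fclt}]
Fix $\varepsilon\in(0,1)$. We apply \eqref{conv} at time $\varepsilon t$ and Lemma~\ref{lem:coupling} afterwards. By \eqref{cone}, a Brownian path enters the interior of $K^c$ immediately after hitting $\partial K$. Also, at a fixed time it is almost surely not on $\partial K$. Hence staying in $K$ is a continuity event.

It follows that, for a bounded continuous functional $F$ of the rescaled path on $[\varepsilon,1]$, the conditional expectation of $F$ given $\tau>t$ tends to
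$$
\varkappa^{-1}\varepsilon^{-p/2}\int\psi(w)\,\e\big[F\big(\sqrt\varepsilon w+B(\cdot-\varepsilon)\big);\tbm_{\sqrt\varepsilon w}>1-\varepsilon\big]dw.
$$
These expressions define the law of the meander on $[\varepsilon,1]$.

For the initial part of the path, split $[0,\varepsilon t]$ at the times $s=2^jt_0^2$. By \eqref{mom} and \eqref{conv},
$$
\e_x\Big[\sup_{s\le v\le2s}|X(v)|^{p+\beta};\tau>s\Big]\le Cs^{\beta/2}\mu_s(W)\le Cs^{\beta/2}.
$$
The interval $[0,t_0^2]$ contributes a constant. Summing and using Markov's inequality, we get for every $a>0$
$$
\limsup_{t\to\infty}\pr_x\Big(\sup_{v\le\varepsilon t}|X(v)|>a\sqrt t\,\Big|\,\tau>t\Big)\le Ca^{-p-\beta}\varepsilon^{\beta/2}.
$$
Thus the processes are tight on $[0,1]$, and the limit is continuous and starts at zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:llt}]
Let $t$ be large. For $|y|\le t^2$, symmetry and \eqref{upper} give
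$$
q^K_t(x,y)\le Ct^{-d/2}\e_x\big[e^{-c|y-X(t/2)|/\sqrt t};\tau>t/2\big].
$$
Since $e^{-c|z-z'|}\le CW(z')/W(z)$, it follows from \eqref{conv} that
\begin{equation}\label{sup}
q_t^K(x,y)\le\frac{Ct^{-(p+d)/2}}{W(y/\sqrt t)}.
\end{equation}
For $|y|>t^2$ this is a consequence of \eqref{poisson}. Symmetry also gives
\begin{equation}\label{back}
q_t^K(x,y)=\e_y[q^K_{t-s}(x,X(s));\tau>s].
\end{equation}
For $b>0$ set $D_b=\{z\in K:|z|\le1/b,\ \dist(z,\partial K)\ge b\}$.

If $|y|>\sqrt t/b$, we use \eqref{sup}. If $|y|\le\sqrt t/b$ and $\dist(y,K^c)<b\sqrt t$, then \eqref{sandwich} and \eqref{bm2} imply $\pr_y(\tau>t/2)\le Cb^\alpha+o(1)$. In this case we insert \eqref{sup} into \eqref{back} with $s=t/2$. Thus, outside $\sqrt tD_b$, both terms in \eqref{llt} tend uniformly to zero as $t\to\infty$ and then $b\to0$.

Now let $y\in\sqrt tD_b$ and $s=\varepsilon t$ with $\varepsilon<1/2$. By \eqref{sup} and \eqref{max}, removing the restriction $\tau>s$ from \eqref{back} causes an error of at most $Ct^{-(p+d)/2}e^{-cb/\sqrt\varepsilon}$. The resulting expression equals $\e_x[q_s(y,X(t-s));\tau>t-s]$. By \eqref{dg} and \eqref{conv}, this is
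$$
t^{-(p+d)/2}\left(\frac{V(x)}{\theta(1-\varepsilon)^{p/2}}\int\psi(w)\varphi_\varepsilon\Big(\frac y{\sqrt t}-\sqrt{1-\varepsilon}\,w\Big)dw+o(1)\right),
$$
uniformly in such $y$. Letting $\varepsilon\to0$ and then $b\to0$, we obtain \eqref{llt}.

Finally, $q_{2t}^K(x,y)=\e_x[q_t^K(y,X(t));\tau>t]$. By \eqref{llt} and \eqref{conv},
$$
t^{p+d/2}q^K_{2t}(x,y)\to\theta^{-1}V(x)V(y)\int\psi^2(z)dz=\theta^{-1}2^{-p-d/2}c_KV(x)V(y).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
The environment seen from the walk is ergodic \cite{DFGW}, so $J(v)/v\to\nu$ almost surely. Fix a small rational $\varepsilon>0$ and put
$$
Z_t(y)=\mathbf 1\{y\in\cl\}\,\pr_y\big(|J(v)-\nu v|>\varepsilon v\text{ for some }v\ge t/2\big).
$$
This field is stationary and decreases to zero as $t\to\infty$. The spatial ergodic theorem gives $t^{-d/2}\sum_{|y|\le a\sqrt t}Z_t(y)\to0$ for every $a$. Together with \eqref{sup} and the bound on $\mu_{\varepsilon t}(W)$, this yields
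$$
\e_x[Z_t(X(\varepsilon t));\tau>\varepsilon t]=o(t^{-p/2}).
$$
By \eqref{poisson}, $J(\varepsilon t)\le C\varepsilon t$ except with exponentially small probability.

Let $t=n/\nu$, and let $S_n$ be the time of the $n$th jump. Outside an event of probability $o(t^{-p/2})$ we have $S_n>\varepsilon t$, and $\tau>\varepsilon t$ implies $|S_n-t|\le C'\varepsilon t$. Here $C'$ does not depend on $\varepsilon$. Since $\{\tau'>n\}=\{\tau>S_n\}$, its probability lies between the two numbers $\pr_x(\tau>(1\pm C'\varepsilon)t)$, up to $o(t^{-p/2})$. Apply Theorem~\ref{thm:main} and let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:unique}}
Fix $x_*\in\cl_K$. For rational $\eta\in(0,1)$ let
$$
K_\eta=\{y\in K:\dist(y,\partial K)\ge|y|^\eta\}.
$$
Every finite component of $\cl\cap K$ has an open edge leading out of $K$. By the maximum principle, harmonic functions vanish on such components.

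\subsection{Preliminary estimates.}
We first show that the walk reaches points of $K_\eta$ with at least polynomially small probability.

\begin{lemma}\label{lem:chain}
For all $y\in\cl\cap K_\eta$ with $|y|$ large, $\sup_tq_t^K(x_*,y)\ge|y|^{-C}$.
\end{lemma}
\begin{proof}
Put $r_k=2^k|y|^\eta/(2|x_0|)$ and $y'=y-r_0x_0$. Then $y'\in K$, so $y'+G\subset K$. Let $U_k=U(y'+r_kx_0,r_k/2)$. The centre of $U_0$ is $y$. Let $n$ be the first index with $r_n\ge8|y|$.

Run a Brownian motion from any point of $U_k$ for time $r_k^2$. With probability at least $c$ it stays at distance more than $r_k/4$ from the complement of $y'+G$ and ends within $r_k/2$ of the centre of $U_{k+1}$. By scaling, $c$ does not depend on $k$ or $y$. Lemma~\ref{lem:coupling} with $A=2/\eta$ shows that, for $k<n$, the walk moves from $U_k$ to $U_{k+1}$ in time $r_k^2$ without leaving $K$ with probability at least $c/2$. Hence, for $s=\sum_{k<n}r_k^2$,
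$$
\pr_y(X(s)\in U_n,\tau>s)\ge(c/2)^n\ge|y|^{-C}.
$$
We have $U_n\subset U(r_nx_0,3r_n/4)$, so \eqref{llt} gives $q^K_{r_n^2}(x_*,z)\ge cr_n^{-p-d}$ for $z\in\cl\cap U_n$. It remains to use \eqref{back} with $t=r_n^2+s$.
\end{proof}

The next lemma is the only place where accessibility is used. Its proof is a version of the standard percolation technique of opening a pivotal edge and counting preimages.

\begin{lemma}\label{lem:paths}
Let $K$ be accessible and $\eta=1/(3d(d+2))$. Almost surely, every sufficiently distant point $x$ of an infinite component of $\cl\cap K$ is joined to $K_\eta$ by an open path in $K$ of length at most $|x|^{1/2}$.
\end{lemma}
\begin{proof}
All constants in this proof are deterministic. Fix $x\in K\cap\zd$ with $R=|x|$ large. Call a vertex of $K$ \emph{deep} if its distance from $\partial K$ is at least $(2R)^\eta$. Put $L=C_0R^\eta$ with $C_0$ large. Let $A_z$ be the event that an open path in $K\cap U(z,L)$ joins $z$ to a deep vertex. We claim that
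\begin{equation}\label{Az}
\mathbb P(A_z)\ge c,\quad z\in K\cap\zd,\ |z|\ge R/2.
\end{equation}

Let $K'$ be the interior of $\bigcup_{r\ge0}U(rx_0,r/2)$. The function $V$ of this cone is not identically zero, so $\cl\cap K'$ almost surely has an infinite component. Hence some vertex $w$ is, with positive probability, the start of an infinite open path in $K'$.

By accessibility, a lattice path in $K$ of bounded length joins $z$ to a vertex $z'$ with $\dist(z',\partial K)>|w|$. Then $z'-w\in K$. By \eqref{cone}, for $g\in K'$ the point $z'-w+g$ lies in $K$ at distance at least $c|g|$ from $\partial K$. So an infinite path from $z'$ in $z'-w+K'$ reaches a deep vertex before leaving $U(z,L)$. Translation invariance and the Harris inequality now give \eqref{Az}.

Let $n=\lceil L^{d+1}\rceil$. For $1\le k\le n$ put $\Lambda_k=K\cap\zd\cap U(x,4kL)$, and let $S_k$ be the open cluster of $x$ within $\Lambda_k$. Note that $4nL\le R/2$. Let $F_k$ be the event that $S_k$ contains no deep vertex but contains a vertex at distance more than $4kL-1$ from $x$. Then $F_{k+1}\subset F_k$. We shall prove that
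\begin{equation}\label{Fk}
\mathbb P(F_{k+1})\le CL^d\,\mathbb P(F_k\setminus F_{k+1}).
\end{equation}

Condition on $S_{k+1}=S$, where $S$ is such that $F_{k+1}$ occurs. Choose $z\in S$ with $\big||z-x|-(4k+2)L\big|\le1$. The lattice points of $K\cap U(z,L)$ then lie in $\Lambda_{k+1}\setminus\Lambda_k$. Let $A'$ be the event that some edge $f$ in $K\cap U(z,L)$ joins $S$ to the start of an open path $\pi$ in $(K\cap U(z,L))\setminus S$ which ends at a deep vertex. Considering the last visit of a path to $S$, we see that $A_z\subset A'$. The event $A'$ depends only on edges with no endpoint in $S$, so it is independent of $\{S_{k+1}=S\}$. By \eqref{Az}, its conditional probability is at least $c$.

On $A'\cap\{S_{k+1}=S\}$ choose $f$ and $\pi$ by a fixed rule. The edge $f$ is closed, because $S$ is a cluster in $\Lambda_{k+1}$. Open it. This leaves $S_k$ unchanged and connects $x$ to a deep vertex, so the new configuration belongs to $F_k\setminus F_{k+1}$. As configurations of open and closed edges in $\Lambda_{k+1}$, the old one has $(1-\mathfrak p)/\mathfrak p$ times the probability of the new one.

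Suppose that two configurations, with chosen pairs $(f_1,\pi_1)$ and $(f_2,\pi_2)$, have the same image, and that $\dist(f_1,f_2)>2L$. In the image, follow an open path in $\Lambda_{k+1}$ from $x$ until it first meets an endpoint of $f_1$ or $f_2$, say of $f_1$. Continuing through $f_1$ and $\pi_1$, we reach a deep vertex without using $f_2$. This path is therefore open in the second configuration, which contradicts $F_{k+1}$. So each image has at most $CL^d$ preimages, and \eqref{Fk} follows.

By \eqref{Fk}, $\mathbb P(F_n)\le(1-cL^{-d})^{n-1}\le Ce^{-cL}$. This is summable in $x$, so almost surely $F_n$ fails for all distant $x$. If such an $x$ lies in an infinite component, $S_n$ must contain a deep vertex. That vertex belongs to $K_\eta$ and is joined to $x$ by a path of length at most $\#\Lambda_n\le CL^{d(d+2)}\le R^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}.}
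Let $h\ge0$ be harmonic. The process $h(X(t\wedge\tau))$ is a nonnegative local martingale. Therefore
\begin{equation}\label{super}
h(x)\ge\sum_yq_t^K(x,y)h(y).
\end{equation}
By \eqref{poisson}, equality holds if $h$ has polynomial growth. Lemma~\ref{lem:chain} and \eqref{super} give, for each $\eta$,
\begin{equation}\label{inner}
h(y)\le C(1+|y|)^C,\quad y\in\cl\cap K_\eta.
\end{equation}

Assume the growth condition of (a). We first extend \eqref{inner} to the whole cone, in the manner of a Carleson estimate. Choose $\eta<1-a$. Let $x\in\cl\cap(K\setminus K_\eta)$ with $R=|x|$ large, and put $r=(2R)^\eta$. Let $\zeta$ be the exit time of the walk from the bounded set
$$
Y=(K\setminus K_\eta)\cap U(x,R/2).
$$
Each $z\in Y$ is within distance $r$ of a point $w\in K^c$, and $U(w-rx_0,r)\subset K^c$. By Lemma~\ref{lem:coupling} with $t=r^2$ and $A=2/\eta$, the walk started at $z\in\cl\cap Y$ leaves $K$ before leaving $U(z,Cr)$ with probability at least $c$. The constants do not depend on $x$ or $z$.

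On the event $X(\zeta)\in K\setminus K_\eta$ the walk has moved a distance $R/2$ and survived at least $cR/r$ such trials. The strong Markov property bounds the probability of this event by $\exp(-cR^{1-\eta})$. Hence
$$
h(x)=\e_xh(X(\zeta))\le CR^C+\exp\big((2R)^a-cR^{1-\eta}\big).
$$
Thus $h$ has polynomial growth, and \eqref{super} is an equality.

Next we show that the growth exponent is at most $p$. Let $M(R)=\max_{|y|\le R}h(y)$. Choose $l>p$ so that $H(R)=\sup_{r\ge R}r^{-l}M(r)$ is finite. By \eqref{super} at $x_*$ and \eqref{llt}, the sum of $h$ over $\cl\cap RD_b$ is at most $C_bR^{p+d}$ for large $R$. Apply the equality \eqref{super} with $|x|\le R$ and $t=R^2$, and use \eqref{upper}. We obtain
$$
M(R)\le C_bR^p+CH(R)R^{l}\cdot R^{-d}\sum_{y\in\zd\cap R(K\setminus D_b)}(1+|y|/R)^le^{-c|y|/R}.
$$
Since $\partial K$ has measure zero, the last normalized sum tends to zero as $R\to\infty$ and then $b\to0$. So, for a suitable $b$ and all large $R$,
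$$
R^{-l}M(R)\le C_bR^{p-l}+H(R)/2.
$$
The right hand side is nonincreasing in $R$, so it also bounds $H(R)$. Consequently $M(R)\le2C_bR^p$.

Now fix $x\in\cl$ and $b\in(0,1)$, and let $t\to\infty$ in the equality \eqref{super}. The terms with $|y|>\sqrt t/b$ contribute at most $Cb^\beta\mu_t(W)\le Cb^\beta$. By \eqref{llt}, the other terms add up to $V(x)I_t+o(1)$, where
$$
I_t=\theta^{-1}t^{-(p+d)/2}\sum_{y\in\cl,\,|y|\le\sqrt t/b}\psi(y/\sqrt t)h(y)
$$
does not depend on $x$. Comparing $x$ with $x_*$, we get
$$
|h(x)V(x_*)-h(x_*)V(x)|\le Cb^\beta.
$$
As $b$ is arbitrary, $h$ is a multiple of $V$.

A nonnegative harmonic function which is positive at one point is positive on the component of that point. The restriction of $V$ to the component of $x_*$, extended by zero, is harmonic and has polynomial growth. It therefore equals $V$, so $\cl_K$ is this component. Part (a) is proved.

Finally, let $K$ be accessible and let $h\ge0$ be any harmonic function. If $y,z\in\cl\cap K$ are joined by an open edge, then $h(z)\le(2d/\omega_*)h(y)$. Lemma~\ref{lem:paths} and \eqref{inner} thus give $h(x)\le\exp(C|x|^{1/2})$ for distant points $x$ of infinite components. On finite components $h$ vanishes. Hence (a) applies with $a=2/3$. By Lemmas~\ref{lem:paths} and~\ref{lem:chain}, every infinite component contains $x_*$. This proves (b).

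\begin{remark}
Let $K$ be accessible. The Green function $\mathcal G(x,y)=\int_0^\infty q_t^K(x,y)dt$ is finite by Corollary~\ref{cor:llt}. As $y\to\infty$ in $\cl_K$, the ratios $\mathcal G(\cdot,y)/\mathcal G(x_*,y)$ stay locally bounded, and every limit point is harmonic. So they converge to $V/V(x_*)$, even if $y$ moves along $\partial K$. The Martin boundary of the killed walk is therefore a single point.
\end{remark}

\end{document}
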